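# A short proof of the Dunfield–Lipshitz–Schütz theorems on even–odd local equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunfield, Lipshitz and Schütz combined odd Khovanov homology with Bar-Natan homology to obtain a homomorphism from the concordance group to a local equivalence group. They showed that refinements of the $s$-invariant detect the trivial class, and that one version of the group is totally ordered. We give short proofs of these results. One change of variables shows that the unreduced invariant of a knot is a base change of the reduced one. Concordance invariance needs no based cobordisms. The total order comes from extending a linear functional.

## 1. The theorem

We first recall the definitions of [DLS]. Rings are graded by quantum degree, with $\deg h=\deg X=-2$. A *complex* is a finitely generated free bigraded cochain complex with differential of bidegree $(1,0)$. Chain maps and homotopies are linear over the ring in question and preserve quantum degree. We write $\{q\}$ for an upward shift in quantum degree.

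Put $\mathcal R=\mathbb Z[h,X]/(X^2-hX)$. There are three settings.

| setting | $A$ | $B$ | $k=A/(2)=B/(2,h)$ | group |
|---|---|---|---|---|
| unreduced | $\mathbb Z[X]/(X^2)$ | $\mathcal R$ | $\mathbb F_2[X]/(X^2)$ | $\mathcal C_{LEO}$ |
| reduced | $\mathbb Z$ | $\mathbb Z[h]$ | $\mathbb F_2$ | $\widetilde{\mathcal C}_{LEO}$ |
| two-reduced | $\mathbb Z$ | $\mathbb F_2[h]$ | $\mathbb F_2$ | $\widetilde{\mathcal C}^{\,o}_{LEO}$ |

A bar denotes reduction to $k$. A *triple* $T=(C,D,f)$ consists of a complex $C$ over $A$, a complex $D$ over $B$ with $h^{-1}D\simeq h^{-1}B$, and a homotopy equivalence $f\colon\bar C\to\bar D$.

A *local map* $T\to T'$ is a pair of chain maps $\alpha\colon C\to C'$ and $\beta\colon D\to D'$ such that $f'\bar\alpha\simeq\bar\beta f$ and $h^{-1}\beta$ is a homotopy equivalence. Write $T\le T'$ if one exists. The triples are *locally equivalent* if $T\le T'\le T$.

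Tensor products are taken componentwise, with unit $\mathbf 1=(A,B,\mathrm{id})$. The dual of $T$ is $T^*=(C^*,D^*,g^*)$, where $g$ is a homotopy inverse of $f$. Setting $X=0$ turns an unreduced triple $T$ into a reduced triple $\pi T$. Reducing $D$ modulo $2$ turns a reduced triple $T$ into a two-reduced triple $\rho T$.

Call cocycles $c\in C^{0,q}$ and $d\in D^{0,q}$ a *matched pair* if $[f\bar c]=[\bar d]$ in $H(\bar D)$. For even $q$, define the subgroup
$$I_q(T)=\{[d] : (c,d)\text{ is a matched pair}\}\subset H^{0,q}(h^{-1}D).$$
In the three settings the ambient group is $\mathbb Z^2$, $\mathbb Z$ and $\mathbb F_2$. Call $q$ *full* if $I_q(T)$ is the whole group.

* For reduced or two-reduced $T$, let $\sigma(T)$ be the largest full $q$. This is $\tilde s_c(T)$ in the reduced setting and $\tilde s_o(T)$ in the two-reduced setting. For other triples, these invariants are evaluated after applying $\pi$ and $\rho$ as needed.
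* For unreduced $T$, let $r_c(T)$ be the largest $q$ such that $I_q(T)$ contains a primitive element of $\mathbb Z^2$. Let $s_c(T)$ be $2$ plus the largest full $q$.

(In [DLS], unreduced triples sit one quantum degree higher, with compensating shifts in products and duals. We have removed these shifts and adjusted the formulas so that $r_c$ and $s_c$ keep their values.)

The odd Khovanov complex and the Bar-Natan complex of a based knot diagram $K$ form an unreduced triple $\mathit{LEO}(K)$, recalled in §4. Put $L(K)=\pi\mathit{LEO}(K)$.

**Theorem** (Dunfield–Lipshitz–Schütz).

**(A)** *In each setting, the local equivalence classes form an abelian group under $\otimes$, with identity $\mathbf 1$ and inverse $T^*$. The assignments $\mathit{LEO}$, $L$ and $\rho L$ induce homomorphisms from the smooth concordance group $\mathcal C$ to the three groups.*

**(B)** *The integers $\tilde s_c$ and $\tilde s_o$ are local equivalence invariants. A two-reduced triple $T$ has trivial class if and only if $\tilde s_o(T)=\tilde s_o(T^*)=0$. The same holds for reduced triples with $\tilde s_c$. The relation $\le$ makes $\widetilde{\mathcal C}^{\,o}_{LEO}$ a totally ordered abelian group, in which $[T]\ge0$ if and only if $\tilde s_o(T)\ge0$.*

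**(C)** *The map $\pi$ is injective on the image of $\mathcal C$. For every knot, $r_c=\tilde s_c=s_c$. The class of $\mathit{LEO}(K)$ is trivial if and only if this number vanishes for both $K$ and its mirror.*

Parts (A) and (B) contain the two main theorems of [DLS], Theorems 1.1 and 1.2, whose precise forms are Theorems 3.8, 5.1 and 5.6. Part (C) is the detection result announced in their abstract. It consists of Theorem 6.5, Corollary 6.6 and the corresponding equalities in Theorem 6.3.

## 2. Previous work and what is new

The only earlier proof of the whole theorem that I know is in [DLS]. Lewark [Lew] independently proved the analogue of (A) for the reduced even complex alone. Lipshitz [Lip] has since found torsion and new $\mathbb Z^\infty$ summands in $\widetilde{\mathcal C}_{LEO}$, quoting [DLS] for the group structure and for detection. He also proves that a related group over $\mathbb Z_p[h]/(ph)$ is totally ordered, as part of a much finer structure theory modelled on [DHST].

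The proof below has three new steps.

**1. A change of variables.** Base change along $h\mapsto h-2X$ defines a section $\iota$ of $\pi$, and there is an isomorphism of triples
$$\mathit{LEO}(K)\cong\iota L(K)$$
(Proposition 4). In particular, $\widetilde{\mathcal C}_{LEO}$ embeds as a direct summand of $\mathcal C_{LEO}$ containing the class of every knot. This strengthens the injectivity in (C).

It replaces the arguments of [DLS, §§6.1–6.2], which use a conjugation involution and lifts of Shumakovitch's differential to both theories. It also means that only the reduced Künneth formula is needed. The bimodule structure on the odd complex, and the automorphism comparing its two actions [DLS, §2.2], drop out.

The two halves of the isomorphism have precedents. Naot showed that the reduced even complex determines the unreduced one [Nao]; see also [ILM], and the splittings in [Wig, KS]. Differences of circle variables describe the reduced odd complex in [ORS]. The observation here is that a single substitution does both jobs, so it automatically respects $f$.

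**2. No based cobordisms.** We check only that slice knots have trivial class (Lemma 6), and then cancel in the group. The cobordism maps need not commute with $X$, so movies need not be altered to avoid the basepoint as in [DLS, Proposition 3.4]. Independence of the diagram and the basepoint is a consequence.

**3. A direct proof of the total order.** If there is no local map $\mathbf 1\to T$, a certain functional is well defined, and lifting it gives a local map $T\to\mathbf 1$ (Lemma 3). This replaces the normal forms, the analysis of dual complexes and the cases on $s_{\mathbb F_2}$ in [DLS, Lemma 5.4 and Corollary 5.5]. The analogous dichotomy in knot Floer homology is proved in [DHST] using simplified bases.

Lemmas 1 and 2 are formal and follow the same ideas as [DLS]. The sign in Lemma 5 is Putyra's [Put2], in the form given in [DLS]. All three lemmas are proved here. Apart from the construction of the Khovanov complexes, we quote only the standard facts (K1) and (K2) of §4, from sources on which [DLS] also rely. No result of [DLS] is used.

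## 3. The algebra

**Lemma 1.** *In each setting, the local equivalence classes form a partially ordered abelian group, and $-[T]=[T^*]$.*

*Proof.* Tensor products and duals of triples are triples. Composites and tensor products of local maps are local. So the classes form a partially ordered abelian monoid.

A complex $E$ over a commutative ring $S$ has canonical chain maps
$$\mathrm{coev}\colon S\to E\otimes E^*=\operatorname{End}(E),\quad 1\mapsto\mathrm{id},\qquad\qquad \mathrm{ev}\colon E^*\otimes E\to S.$$
They commute with base change. They also commute up to homotopy with any homotopy equivalence $u\colon E\to E'$. Indeed, if $v$ is a homotopy inverse, then
$$(u\otimes v^*)\,\mathrm{coev}(1)=uv\simeq\mathrm{id},\qquad \mathrm{ev}\circ(v^*\otimes u)=\mathrm{ev}\circ(1\otimes vu)\simeq\mathrm{ev}.$$

Take these maps for $E=C$ and $E=D$. The case $u=f$ gives the compatibility required of a local map. The case $u\colon h^{-1}D\to h^{-1}B$ shows that the maps for $D$ localize to homotopy equivalences, since the maps for $h^{-1}B$ are isomorphisms. Hence $\mathbf 1\le T\otimes T^*\le\mathbf 1$. ∎

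**Base change.** Suppose graded ring maps $A\to A'$ and $B\to B'$ induce the same map $k\to k'$, and the image of $h$ is a unit in $h^{-1}B'$. Then extension of scalars preserves triples, local maps and tensor products, so it induces a group homomorphism. This applies to $\pi$ and $\rho$.

Now put
$$G=h-2X\in\mathcal R.$$
We have $G^2=h^2$ and $\bar G=0$. So the maps $\mathbb Z\to\mathbb Z[X]/(X^2)$ and $\mathbb Z[h]\to\mathcal R$, $h\mapsto G$, define a third base change $\iota$, from reduced to unreduced triples. Setting $X=0$ sends $G$ to $h$, so $\pi\iota=\mathrm{id}$.

We will use the following remark without further comment. A chain map between complexes homotopy equivalent to $h^{-1}B$ is, under those equivalences, multiplication by a scalar. It is therefore a homotopy equivalence exactly when it sends a generator of cohomology to a generator.

**Lemma 2.** *Let $T$ be reduced or two-reduced. Then $\sigma(T)$ is finite. For even $q$, we have $\sigma(T)\ge q$ if and only if $\mathbf 1\{q\}\le T$.*

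*Proof.* A pair of chain maps out of $\mathbf 1\{q\}$ is a pair of cocycles $(c,d)$ in bidegree $(0,q)$. It is a local map exactly when it is matched and $[d]$ generates the cyclic group $H^{0,q}(h^{-1}D)$. So $\mathbf 1\{q\}\le T$ exactly when $q$ is full.

For every cocycle $d\in D^{0,q}$, the pair $(0,hd)$ is matched. Thus
$$h\,I_q(T)\subset I_{q-2}(T),\tag{1}$$
so $q-2$ is full whenever $q$ is. Some $q$ is full: clear denominators to represent a generator of $H(h^{-1}D)$ by a cocycle $d\in D$, and take $(0,hd)$. No large $q$ is full, since then $D^{0,q}=0$. ∎

**Lemma 3.** *Every two-reduced triple satisfies $\mathbf 1\le T$ or $T\le\mathbf 1$.*

*Proof.* Suppose there is no local map $\mathbf 1\to T$. Let $Z_C\subset C^0$ and $Z_D\subset D^0$ be the cocycles of homological degree $0$. Let
$$\lambda\colon Z_D\to H^0(h^{-1}D)\cong\mathbb F_2[h^{\pm1}]$$
send a cocycle to its class. By assumption, no matched pair $(c,d)$ has $\lambda(d)=1$. This has two consequences.

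First, $\lambda$ takes values in $\mathbb F_2[h]$. Otherwise some homogeneous $d$ has $\lambda(d)=h^{-j}$ with $j\ge1$, and $(0,h^jd)$ is a forbidden pair.

Second, the formula
$$\varphi(f\bar c+\bar d)=\overline{\lambda(d)}\qquad(c\in Z_C,\ d\in Z_D)$$
gives a well-defined graded functional on a graded subspace of $\bar D^0$. Indeed, if $f\bar c+\bar d=0$ and $\overline{\lambda(d)}=1$, then the parts of $c$ and $d$ in quantum degree $0$ form a forbidden pair. Extend $\varphi$ to a graded linear map $\bar D^0\to\mathbb F_2$.

The quotients $C^0/Z_C$ and $D^0/Z_D$ embed in $C^1$ and $D^1$. They are graded free, because $\mathbb Z$ and $\mathbb F_2[h]$ are principal ideal domains. So $C^0=Z_C\oplus P$ and $D^0=Z_D\oplus Q$ with $P$ and $Q$ graded free. Define graded maps, zero outside homological degree $0$, as follows:

* $\alpha\colon C\to\mathbb Z$ is zero on $Z_C$ and is any lift of $\varphi f$ on $P$;
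* $\beta\colon D\to\mathbb F_2[h]$ is $\lambda$ on $Z_D$ and is any lift of $\varphi$ on $Q$.

Both vanish on coboundaries, so both are chain maps. By construction $\bar\alpha=\varphi f=\bar\beta f$. Since $\beta$ extends $\lambda$, the map $h^{-1}\beta$ is an isomorphism on cohomology. Hence $(\alpha,\beta)$ is a local map $T\to\mathbf 1$. ∎

**Proof of (B).** By Lemma 2, $\sigma$ is a local equivalence invariant, and $\sigma(T)\ge0$ if and only if $[T]\ge0$. If $[T]=0$, then $\sigma(T)=\sigma(T^*)=\sigma(\mathbf 1)=0$. Conversely, if $\sigma(T)=\sigma(T^*)=0$, then $[T]\ge0$ and $-[T]\ge0$, so $[T]=0$. By Lemma 3, the translation-invariant order of Lemma 1 is total on $\widetilde{\mathcal C}^{\,o}_{LEO}$. ∎

## 4. The Khovanov complexes

We recall the odd complex $\mathsf C(K)$ of [ORS] and the Bar-Natan complex $\mathsf D(K)$ of [BN, Kho]. Let $K$ be a based knot diagram with $n_+$ positive and $n_-$ negative crossings. At a vertex $v$ of the cube of resolutions, number the circles $0,\dots,m$, where $m=m(v)$ and circle $0$ contains the basepoint. Put
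$$\mathsf C_v=\Lambda_{\mathbb Z}(x_0,\dots,x_m),\qquad \mathsf D_v=\mathbb Z[h][x_0,\dots,x_m]/(x_i^2-hx_i).$$
Each $x_i$ has quantum degree $-2$. The element $1$ has bidegree $(|v|-n_-,\ |v|+m+n_+-2n_-)$. The variable $X$ acts by right multiplication by $x_0$.

The edge maps are as follows.

* A *merge* identifies the variables of the two merging circles.
* A *split* of circle $i$ into circles $j$ and $l$ substitutes $x_j$ for $x_i$. It then multiplies on the left by $x_j-x_l$ in $\mathsf C$, and by $x_j+x_l-h$ in $\mathsf D$.

The order of $j$ and $l$ is set by a chosen orientation of the surgery arc at the crossing. Both multipliers annihilate $x_j-x_l$, so one may equally well substitute $x_l$ for $x_i$.

The differential is a signed sum of edge maps. For $\mathsf D$, the signs have product $-1$ around each square face. For $\mathsf C$, each face must anticommute, and there is one more condition on *ladybug* faces, where a circle splits and its two pieces merge again. On such a face the product of the signs is prescribed by the configuration in $S^2$ of that circle and the two oriented arcs. We fix one of the two conventions of [ORS] for this, and call signs satisfying these conditions *admissible*. Different choices of arc orientations and admissible signs give complexes related by sign changes at vertices, which are invisible modulo $2$.

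Both complexes reduce to the Khovanov complex over $\mathbb F_2$, and
$$\mathit{LEO}(K)=(\mathsf C(K),\mathsf D(K),\mathrm{id}).$$
The reduced triple $L(K)$ is given by the same formulas with $x_0=0$. We use two standard facts.

**(K1) Lee generators** ([Lee]; in this form, [LS, Proposition 2.1 and its proof]). Over $\mathcal R$, the complex $h^{-1}\mathsf D(K)$ is the direct sum of a contractible complex and the free $\mathbb Z[h^{\pm1}]$-module on two cocycles $\mathfrak a,\mathfrak b$. These have homological degree $0$ and the same even quantum degree, and
$$X\mathfrak a=h\mathfrak a,\qquad X\mathfrak b=0.$$
For the crossingless unknot $U$, we have $\mathsf D(U)=\mathcal R$, $\mathfrak a=X$ and $\mathfrak b=h-X$.

It follows that $\mathit{LEO}(K)$ is a triple, with localized generator $\mathfrak a+\mathfrak b$. It also follows that $\mathfrak b$ generates the localized cohomology of $\mathsf D(K)/X$.

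**(K2) Concordance maps.** A concordance from $K_0$ to $K_1$, presented as a movie, induces bigraded chain maps $\mathsf C(K_0)\to\mathsf C(K_1)$ over $\mathbb Z$ and $\mathsf D(K_0)\to\mathsf D(K_1)$ over $\mathbb Z[h]$. They induce the same map of Khovanov complexes over $\mathbb F_2$ ([BN], [Put1], [SSS, Lemma 5.11]). After inverting $h$, the second map sends the classes $[\mathfrak a],[\mathfrak b]$ to unit multiples of $[\mathfrak a],[\mathfrak b]$, in some order ([Ras, Proposition 4.1]; in this form, [LS, §3]).

## 5. Knots

**Proposition 4.** *For every based knot diagram, $\mathit{LEO}(K)\cong\iota L(K)$.*

*Proof.* In both complexes put
$$y_i=x_i-x_0,$$
so that $y_0=0$. The square-free monomials in $y_1,\dots,y_m$ differ from those in $x_1,\dots,x_m$ by a unitriangular matrix. Hence they form a basis of $\mathsf C_v$ over $\mathbb Z[X]/(X^2)$, and of $\mathsf D_v$ over $\mathcal R$.

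In $\mathsf C_v$ we have $x_j-x_l=y_j-y_l$. In $\mathsf D_v$, where $G=h-2x_0$, we have
$$y_i^2=hx_i-2x_0x_i+hx_0=G\,y_i,\qquad x_j+x_l-h=y_j+y_l-G.$$
A merge identifies the corresponding $y$'s. The substitution in a split acts on the $y$'s as it does on the $x$'s, provided we substitute the new based variable when the based circle splits.

So, in the $y$-bases, every edge map is given by its formula in $L(K)$, with $y_i$ in place of $x_i$ and $G$ in place of $h$. This identifies both complexes with those of $\iota L(K)$. The two changes of basis are given by the same formula, so their reductions to $k$ agree. ∎

**Lemma 5.** *Form $K\#K'$ at the basepoints, and put its basepoint on a connecting arc. For suitable admissible signs, $L(K\#K')\cong L(K)\otimes L(K')$.*

*Proof.* A vertex for $K\#K'$ is a pair $(v,v')$. Its unbased circles are those of $v$ together with those of $v'$. So, in both reduced complexes, multiplication $w\otimes w'\mapsto ww'$ is a bigraded isomorphism at each vertex. In the Bar-Natan complex it commutes with the edge maps, and the signs of the tensor product differential are admissible.

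For the odd complex, let $|w|$ denote exterior degree. Let
$$n(v')=\tfrac12\bigl(|v'|+m(v')-m(0)\bigr),$$
which is the number of splits along any increasing path from $0$ to $v'$ in the cube of $K'$. Put
$$\mu(w\otimes w')=(-1)^{|w|\,n(v')}\,ww'.$$
Let $e$ and $e'$ be unsigned edge maps at crossings of $K$ and $K'$ respectively. Write $|e|=1$ for a split and $|e|=0$ for a merge. Then
$$\mu(ew\otimes w')=(-1)^{|e|\,n(v')}\,e\,\mu(w\otimes w'),\qquad \mu(w\otimes e'w')=e'\mu(w\otimes w').$$
In the second formula, the sign from moving a split multiplier past $w$ cancels the sign from the change in $n(v')$.

Thus $\mu$ carries the tensor product differential to a signed sum of edge maps. We check that the signs are admissible. All faces anticommute in the reduced complex, since this sum squares to zero. They then anticommute in the unreduced complex, by the edge-by-edge identification in Proposition 4.

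A ladybug face has both crossings in $K$ or both in $K'$, since a crossing of one diagram meets no unbased circle of the other. It has the same configuration as in that diagram. Its product of signs is also unchanged. For a face in $K$, the extra sign $(-1)^{n(v')}$ occurs on its two split edges. For a face in $K'$, the same Koszul sign occurs on all four edges.

Finally, $\mu$ is multiplication modulo $2$, so the two isomorphisms have the same reduction. ∎

**Lemma 6.** *If $K$ is any based diagram of a slice knot, then $[L(K)]=0$.*

*Proof.* Choose concordances $U\to K$ and $K\to U$. Using their maps from (K2), form the $\mathbb Z[h]$-linear composites
$$\mathbb Z[h]\hookrightarrow\mathsf D(U)\longrightarrow\mathsf D(K)\twoheadrightarrow\mathsf D(K)/X,$$
$$\mathsf D(K)/X\xrightarrow{\ X-h\ }\mathsf D(K)\longrightarrow\mathsf D(U)\xrightarrow{\ \varepsilon\ }\mathbb Z[h],$$
where $\varepsilon(1)=0$ and $\varepsilon(X)=1$. Multiplication by $X-h$ is defined on the quotient because $X(X-h)=0$. It has degree $-2$ and $\varepsilon$ has degree $2$, so both composites preserve the bigrading.

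Invert $h$ and apply (K1) and (K2). The first composite sends $1=h^{-1}(\mathfrak a+\mathfrak b)\in h^{-1}\mathsf D(U)$ to a unit multiple of the generator $[\mathfrak b]$. The second sends $[\mathfrak b]$ to $-h[\mathfrak b]$, then to a unit multiple of $X$ or $h-X$, and then to a unit. So both localize to homotopy equivalences.

Form the same composites for $\mathsf C$, with $\mathbb Z$ in place of $\mathbb Z[h]$ and $X$ in place of $X-h$. Their reductions agree with those above, arrow by arrow. We obtain local maps $\mathbf 1\to L(K)\to\mathbf 1$. ∎

**Proof of (A).** The group structures are given by Lemma 1. Let $K$ and $K'$ be based diagrams of concordant knots, and let $J$ be a based diagram of the reversed mirror of $K$. Both $K\#J$ and $K'\#J$ are slice. By Lemmas 5 and 6,
$$[L(K)]=-[L(J)]=[L(K')].\tag{2}$$
So $[L(K)]$ depends only on the concordance class, and it is additive by Lemma 5. Composing with $\rho$ gives the two-reduced homomorphism. By Proposition 4, composing with $\iota$ gives the homomorphism $K\mapsto[\mathit{LEO}(K)]$. ∎

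**Proof of (C).** By Proposition 4, the image of $\mathcal C$ lies in the image of $\iota$. There $\pi$ is injective, because $\pi\iota=\mathrm{id}$. So $[\mathit{LEO}(K)]=0$ if and only if $[L(K)]=0$. The complexes do not depend on the orientation of a knot, so by (2) the mirror of $K$ has class $[L(K)^*]$. Part (B) now gives the triviality criterion in terms of $\tilde s_c$.

It remains to show that $r_c(\iota T)=\tilde s_c(T)=s_c(\iota T)$ for $T=L(K)$. We prove this for every reduced $T$. Since $\mathcal R=\mathbb Z[G,X]/(X^2+GX)$, we have $\mathcal R=\mathbb Z[G]\oplus X\,\mathbb Z[G]$. Since $G^2=h^2$, inverting $h$ is the same as inverting $G$. So, as complexes of abelian groups, the complexes of $\iota T$ are $C\oplus XC$ and $D\oplus XD$. This splitting is compatible with reduction, with $f$ and with localization. Therefore
$$I_q(\iota T)=I_q(T)\oplus X\,I_{q+2}(T)\subset\mathbb Z\oplus\mathbb Z.$$

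Write $I_q(T)=N_q\mathbb Z$ with $N_q\ge0$. By (1), $N_q$ divides $N_{q+2}$. So $I_q(\iota T)$ contains a primitive element exactly when $N_q=1$, and it is all of $\mathbb Z^2$ exactly when $N_{q+2}=1$. By definition, $\tilde s_c(T)$ is the largest $q$ with $N_q=1$. Both equalities follow. ∎
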